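\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\hG}{\hat G}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}

\title[Optimal $p$-groups for exceptional groups]{Optimal $p$-groups for the exceptional Chevalley groups and their normalisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\hG$ be the simply connected version of a simple exceptional Chevalley group over $\F_p$, let $V$ be a nontrivial irreducible $\F_p\hG$-module of least dimension, and let $H$ be $\hG$ or its normaliser in $\GL(V)$. Among the $p$-groups whose automorphism group induces $H$ on the Frattini quotient, the optimal ones minimise the exponent-$p$ class, the exponent, the nilpotency class and the order, in that sequence. We determine all four invariants for every type, every prime and both choices of $H$. This completes a theorem of Freedman.
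\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite $p$-group of rank $d$, so that $P/\Phi(P)\cong\F_p^d$. The image of $\Aut(P)$ in $\GL(d,p)$, which is well defined up to conjugacy, is denoted by $A(P)$. We write $\gamma_i(P)$ for the terms of the lower central series. The \emph{exponent-$p$ class} of $P$ is the least length of a central series with elementary abelian factors.

By a theorem of Bryant and Kov\'acs \cite{BK}, every subgroup of $\GL(d,p)$ with $d>1$ has the form $A(P)$, but the groups $P$ in their proof are enormous. For $p>3$, Bamberg, Glasby, Morgan and Niemeyer \cite{BGMN} realised many maximal subgroups using groups of exponent $p$ and class at most $4$. Bamberg, Freedman and Morgan \cite{BFM} realised the normaliser of $G_2(p)$, for odd $p$, with $|P|=p^{14}$. Freedman \cite{Fr} then considered all five exceptional types and introduced the following notion.

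\begin{defn}
Let $H\le\GL(d,p)$. A $p$-group $P$ with $A(P)=H$ is \emph{optimal} with respect to $H$ if, among all such groups, the quadruple
\[
(\text{exponent-$p$ class},\ \text{exponent},\ \text{nilpotency class},\ \text{order})
\]
is lexicographically least.
\end{defn}

Let $\hG$ be the simply connected version of a simple exceptional Chevalley group over $\F_p$. Let $V$ be a \emph{minimal} module, that is, a nontrivial irreducible $\F_p\hG$-module of least dimension, and put $N=N_{\GL(V)}(\hG)$. For odd $p$, Freedman \cite[Theorems 1.2 and 7.2]{Fr} found the quadruple for $N$ in types $G_2$, $F_4$, $E_8$, and for $\hG$ in types $G_2$, $E_8$. For $N$ in types $E_6$ and $E_7$, with $p>3$, he found its first three entries. He also constructed groups of orders $p^{456}$ and $p^{2508}$ that are smallest within a restricted family, and left open whether these \emph{quasi-optimal} groups are optimal. The prime $2$, the prime $3$ in types $E_6$ and $E_7$, and the group $\hG$ itself in types $F_4$, $E_6$, $E_7$ were not determined. We know of no later work on these cases. Our main theorem, proved in \S\ref{sec:main}, settles all of them.

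\begin{thm}\label{thm:main}
Let $p$ be any prime, let $\hG$, $V$ and $N$ be as above, and let $H\in\{\hG,N\}$. If $P$ is optimal with respect to $H$, then its exponent-$p$ class equals its nilpotency class. This class, the exponent and the order of $P$ are given in Table~\ref{tab}.
\end{thm}

\begin{table}[ht]
\centering
\caption{The optimal $p$-groups. Rows marked $\dagger$ are due to Freedman. In rows marked $\ddagger$ he found the class and exponent for $p\ge5$.}\label{tab}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Type & $H$ & $p$ & Class & Exponent & $\log_p|P|$ & \\
\hline\hline
$G_2$ & $N$ & odd & $2$ & $p$ & $14$ & $\dagger$\\
 & $\hG$ & odd & $2$ & $p^2$ & $14$ & $\dagger$\\
\hline
$F_4$ & $N=\hG$ & $2$ & $2$ & $4$ & $52$ & \\
 & $N$ & odd & $2$ & $p$ & $78$ ($77$ if $p=3$) & $\dagger$\\
 & $\hG$ & $3$ & $3$ & $9$ & $298$ & \\
 & $\hG$ & $\ge5$ & $3$ & $p$ & $351$ & \\
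\hline
$E_6$ & $N=\hG$ & $2$ & $2$ & $4$ & $54$ & \\
 & $N$ & odd & $3$ & $p$ & $456$ ($455$ if $p=3$) & $\ddagger$\\
 & $\hG$ & odd & $4$ & $p^2$ & $1133$ & \\
\hline
$E_7$ & $N=\hG$ & $2$ & $2$ & $4$ & $189$ & \\
 & $N$ & odd & $3$ & $p$ & $2507$ & $\ddagger$\\
 & $\hG$ & odd & $3$ & $p^2$ & $2564$ ($2563$ if $p=19$) & \\
\hline
$E_8$ & $N=\hG$ & $2$ & $2$ & $4$ & $496$ & \\
 & $N$ & odd & $2$ & $p$ & $496$ & $\dagger$\\
 & $\hG$ & odd & $2$ & $p^2$ & $496$ & $\dagger$\\
\hline
\end{tabular}
\end{table}

Thus the quasi-optimal groups are optimal in type $E_6$, but not in type $E_7$. The group $G_2(2)$ is not simple. It lies outside the setting of \cite{Fr} and is not treated here.

A group defined by relations of a single degree admits every scalar matrix, so to induce $\hG$ one needs relations that mix degrees. In types $G_2$ and $E_8$, Freedman obtained them from the graph of a homomorphism $\Lambda^2V\to V$ \cite[Lemma 6.4]{Fr}, and our constructions extend that idea. The lower bounds require more, because a relation need only be invariant up to a change of generators. For $F_4(3)$ the optimal group comes from a relation that is invariant only in this weaker sense. We use no computer calculations beyond those behind the results that we quote.

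In \S\ref{sec:univ} we describe $A(P)$ when the relations of $P$ occupy two consecutive layers of a universal $p$-group. In \S\ref{sec:alg} we compare modules for $\hG$ with modules for the algebraic group, and in \S\ref{sec:lie} we carry out the calculations in Lie powers of $V$. Stabilisers of submodules are found in \S\ref{sec:over}, and Theorem~\ref{thm:main} is proved in \S\ref{sec:main}.

\section{Universal $p$-groups}\label{sec:univ}

Let $V=\F_p^d$, and let $L^iV$ be its $i$-th Lie power, with brackets left-normed. Thus $L^2V=\Lambda^2V$ and $L^3V=(\Lambda^2V\otimes V)/\Lambda^3V$. For a $p$-group $P$ of rank $d$, put $L_i(P)=\gamma_i(P)/\gamma_i(P)^p\gamma_{i+1}(P)$. These spaces form a graded Lie algebra generated by $V$, so $L_i(P)$ is a quotient of both $L^iV$ and $L_{i-1}(P)\otimes V$ as an $A(P)$-module. The $p$-power layers of $\gamma_i(P)/\gamma_{i+1}(P)$ are quotients of $L_i(P)$.

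Let $F$ be the free group on $x_1,\dots,x_d$, and let $\zeta$ be the automorphism inverting each $x_i$. If $E$ is a finite $p$-group of rank $d$ that is a quotient of $F$ by a verbal subgroup, and $R\le\Phi(E)$ is normal, then automorphisms of $E/R$ lift to $E$. Hence $A(E/R)$ is the image in $\GL(V)$ of the stabiliser of $R$ in $\Aut(E)$. The kernel $I$ of $\Aut(E)\to\GL(V)$ is a $p$-group. For odd $p$, Sylow's theorem in $I\langle\zeta\rangle$ gives
\begin{equation}\label{eq:frattini}
\Aut(E)=I\,C_{\Aut(E)}(\zeta),
\end{equation}
and shows that if $-1\in A(E/R)$, then some $I$-conjugate of $R$ is $\zeta$-invariant.

The description in exponent-$p$ class $2$ is well known; see \cite[\S2]{GPS} and \cite[Theorem 2.10]{Fr}.

\begin{lem}\label{lem:class2}
If $p$ is odd, the groups $P$ of rank $d$ and exponent-$p$ class $2$ arise from the proper subspaces $X$ of $V\oplus\Lambda^2V$. If $p=2$, they arise from the nonzero spaces $X$ of quadratic forms on $V$, and $|P|=2^{d+\dim X}$. In both cases $A(P)$ is the stabiliser of $X$.
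\end{lem}

For the rest of this section $p$ is odd. Let $\Gamma=F/\gamma_5(F)\gamma_2(F)^pF^{p^2}$, and put
\[
\Gamma_1=\Gamma,\quad\Gamma_2=\Phi(\Gamma),\quad\Gamma_3=\gamma_3(\Gamma)\Gamma^p,\quad\Gamma_4=\gamma_4(\Gamma),\quad\Gamma_5=1,\quad M_i=\Gamma_i/\Gamma_{i+1}.
\]
The graded Lie algebra $\bigoplus M_i$ is known from Lazard's work \cite{Laz}. We have $M_i=L^iV$ for $i=1,2,4$. The space $M_3$ contains $L^3V$, and $M_3/L^3V\cong V$ is spanned by the classes $x^{[p]}$ of $p$-th powers. If $p\ge5$, the $x^{[p]}$ form a central complement to $L^3V$. If $p=3$, the series is the Zassenhaus filtration and $M_i$ is the $i$-th component of the free restricted Lie algebra. In that case $[x^{[3]},w]=-[w,x,x,x]$, and the quotient of $M_3$ by the span of the $x^{[3]}$ is $\Lambda^3V$.

Each $\psi\in\Hom(V,M_2)$ extends to a derivation $\partial_\psi$ of degree $1$, where $\partial_\psi(x^{[p]})$ is $[\psi(x),x,x]$ if $p=3$ and $0$ if $p\ge5$. Given $U\le M_s$ and a quotient $Q$ of $M_{s+1}/[U,V]$, we define
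\[
C(U,Q)=\Hom(U,Q)/B(U,Q),
\]
where $B(U,Q)$ is the space of maps induced by the $\partial_\psi$. For $s=2$ we use the same notation for quotients $Q$ of $L^3V/[U,V]$. The next result is a two-layer form of the usual method of lifting automorphisms through a central series; compare \cite{ELO}.

\begin{thm}\label{thm:two}
Let $s\in\{2,3\}$. The normal subgroups $R$ of $\Gamma$ with $\Gamma_{s+2}\le R\le\Gamma_s$ correspond to the triples $(U,W,\phi)$, where
\[
U\le M_s,\qquad[U,V]\le W\le M_{s+1},\qquad\phi\in\Hom(U,Q),\qquad Q=M_{s+1}/W.
\]
The group $A(\Gamma/R)$ consists of the elements of $\GL(V)$ that fix $U$, $W$ and the class $[\phi]\in C(U,Q)$. In particular, $-1\in A(\Gamma/R)$ if and only if $[\phi]=0$.
\end{thm}

\begin{proof}
Work in $E=\Gamma/\Gamma_{s+2}$. The subgroup $\Gamma_s/\Gamma_{s+2}$ is elementary abelian, and $\zeta$ acts on $M_i$ as $(-1)^i$. So the eigenspaces of $\zeta$ identify this subgroup with $M_s\oplus M_{s+1}$. Its subgroups are the sets $\{u+w: u\in U,\ w+W=\phi(u)\}$, and normality means that $[U,V]\le W$.

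The centraliser of $\zeta$ preserves both summands and acts on them through $\GL(V)$. An element of $I$ sends $x$ to $x\psi(x)$ modulo $\Gamma_3$ for some $\psi\in\Hom(V,M_2)$, and every $\psi$ occurs. Expanding commutators, and using the Hall--Petrescu formula for $p$-th powers, we see that it sends $u+w$ to $u+w+\partial_\psi u$. Thus $I$ fixes $U$ and $W$ and moves $\phi$ through its coset of $B(U,Q)$. Now apply \eqref{eq:frattini}.
\end{proof}

We call $(U,W,\phi)$ the \emph{triple} of $\Gamma/R$. The next lemma deals with groups that need not have this form. Let $E_0$ be the largest group of rank $d$, exponent $p^2$ and exponent-$p$ class $3$. The eigenspaces of $\zeta$ give $E_0'=\Lambda^2(\Z/p^2)^d\oplus L^3V$.

\begin{lem}\label{lem:minus}
Suppose that $H\le A(P)$ is irreducible on $V$, and that $V$ is not an $H$-composition factor of $\Lambda^2V$.
\begin{enumerate}
\item[(i)] If $\gamma_3(P)=1$, then $-1\in A(P)$.
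\item[(ii)] If $\gamma_4(P)=1$, and $\Lambda^2V$ is $H$-irreducible and not a composition factor of $L^3V$, then $-1\in A(P)$.
\item[(iii)] If $P$ is a quotient of $E_0$ and $(P')^p\ne1$, then $P\cong E_0/R$ with $R\le E_0'$.
\end{enumerate}
\end{lem}

\begin{proof}
By irreducibility, $P/P'$ is homocyclic, say of exponent $p^a$. The map $x\mapsto x^{p^a}$ induces a homomorphism $P/P'\to P'/\gamma_3(P)$ that commutes with automorphisms. Comparing composition factors shows that it is trivial, so $P^{p^a}\le\gamma_3(P)$.

(i) Here $P$ is the quotient of $F/\gamma_3(F)F^{p^a}$ by a subgroup of the derived group, on which $\zeta$ acts trivially.

(ii) We may assume that $P'\ne1$. Then $P'/\gamma_3(P)$ is homocyclic of rank $\binom d2$ and some exponent $p^b\le p^a$, and $\gamma_3(P)^{p^b}=1$. The map $u\mapsto u^{p^b}$ induces an equivariant homomorphism $P'/\gamma_3(P)\to\gamma_3(P)$, which must be trivial. So $P=E/R$ with $E=F/\gamma_4(F)\gamma_2(F)^{p^b}$. Comparing orders modulo $\gamma_3$ gives $R\le\langle x_1^{p^a},\dots,x_d^{p^a}\rangle\gamma_3(E)$. This subgroup is central and is inverted by $\zeta$, so $R$ is $\zeta$-invariant.

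(iii) If $a=1$, then $P^p$ is central, so $1=[x^p,y]=[x,y]^p$ for all $x,y$. As $P'$ is abelian, this contradicts $(P')^p\ne1$. Hence $a=2$, which is the assertion.
\end{proof}

\section{Modules for the algebraic and finite groups}\label{sec:alg}

From now on, $G$ is the simply connected group of type $F_4$, $E_6$, $E_7$ or $E_8$ over $k=\overline{\F}_p$, with Lie algebra $\g$, and $\hG=G(\F_p)$. We label the simple roots $\alpha_i$ and fundamental weights $\lambda_i$ as in Bourbaki. All minimal modules give conjugate subgroups of $\GL(d,p)$ \cite[Lemma 4.9]{Fr}. So we take $V=L(\lambda_4)$, $L(\lambda_1)$, $L(\lambda_7)$, $L(\lambda_8)$ respectively, with $d=26$ ($25$ if $p=3$), $27$, $56$, $248$. Our modules are defined over $\F_p$, and we extend scalars without comment.

We write $\Delta(\lambda)$ and $\nabla(\lambda)$ for the Weyl and induced modules, $M^{(1)}$ for a Frobenius twist, $\lambda^*=-w_0\lambda$, and $e_\alpha$ for the root elements of $\g$. Put $h(\mu)=\langle\mu,\alpha_0^\vee\rangle$, where $\alpha_0$ is the highest short root. The following standard facts \cite[II.2, II.4, II.E]{Jan} will be used freely.
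\begin{itemize}
\item If $\mu\not>\lambda$, then $\Ext^1_G(L(\lambda),L(\mu))\cong\Ext^1_G(L(\mu),L(\lambda))\cong\Hom_G(\operatorname{rad}\Delta(\lambda),L(\mu))$. Also $\Ext^i_G(\Delta(\lambda),\nabla(\mu))=0$ for $i>0$.
\item Tensor products and summands of modules with good (or Weyl) filtrations have such filtrations. If $T$ is tilting, then $\Hom_G(\Delta(\lambda),T)$ and $\Hom_G(T,\nabla(\lambda))$ have dimension equal to the multiplicity of the Weyl character of $\lambda$ in $T$. In types $E_6$ and $E_7$ the module $V$ is tilting.
\item A maximal vector in $M\otimes M'$ is a map $M'^*\to M$ commuting with the positive root subgroups. If $M'$ is simple, this map is nonzero on the lowest weight vector.
\end{itemize}

\begin{lem}\label{lem:restr}
If all composition factors of a $G$-module $M$ are restricted, then every $\hG$-submodule of $M$ is a $G$-submodule.
\end{lem}

\begin{proof}
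Restricted simple modules remain simple and pairwise non-isomorphic for $\hG$. For two such modules, restriction from $\Ext^1_G$ to $\Ext^1_{\hG}$ is injective \cite[Theorem 7.4]{CPSK}, \cite[Proposition 2.7]{And}. By induction it suffices to treat a simple $\hG$-submodule $Z$. Choose $i$ least with $Z\le\soc^iM$, and suppose that $i\ge2$. The image of $Z$ in $\soc^iM/\soc^{i-1}M$ is a $G$-submodule. Its preimage in $\soc^iM/\soc^{i-2}M$ splits over $\hG$, and hence over $G$, which is impossible. So $Z\le\soc M$, where the claim is clear.
\end{proof}

\begin{lem}\label{lem:fixed}
Let $C$ be a $G$-module with $C^{\hG}\ne C^G$. Then there is a dominant weight $\nu\ne0$ such that $(p-1)\nu$ is a weight of $C$. If $\nu$ is restricted, then $C$ also has a maximal vector of weight $\nu^*+p\nu$ that is killed by $e_{-\alpha}$ for each simple root $\alpha$ with $\langle\nu^*,\alpha^\vee\rangle=0$.
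\end{lem}

\begin{proof}
Bendel, Nakano and Pillen \cite[Propositions 2.3 and 2.4]{BNP} show that $C^{\hG}\cong(C\otimes\operatorname{ind}_{\hG}^Gk)^G$, and that $\operatorname{ind}_{\hG}^Gk$ has a filtration with one factor $\nabla(\nu)\otimes\nabla(\nu^*)^{(1)}$ for each dominant $\nu$. So for some $\nu\ne0$ there is a nonzero map $\Delta(\nu^*)\otimes\Delta(\nu)^{(1)}\to C$. Its source is generated by the tensor product of a lowest and a highest weight vector, which has weight $(p-1)\nu$.

Let $\nu$ be restricted, and let $v$ be a highest weight vector of $\Delta(\nu^*)$. The $\g$-submodule generated by $v$ is stable under the root subgroups of the simple roots and their negatives, so it is all of $\Delta(\nu^*)$. Since $\g$ kills $\Delta(\nu)^{(1)}$, the tensor product is generated by its highest weight vector. The image of that vector has the stated properties.
\end{proof}

\section{Lie powers of minimal modules}\label{sec:lie}

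In this section $p$ is odd. Dimensions of simple modules are taken from L\"ubeck \cite{Lub}, the submodules of $\Lambda^2V$ from \cite[Theorem 4.11]{Fr}, and the composition factors of $L^3V$ in types $E_6$ and $E_7$ from \cite[Appendix B]{Fr}. In types $F_4$, $E_6$ and $E_7$, the composition factors of $\Lambda^2V$ and $L^3V$ are restricted, so Lemma~\ref{lem:restr} applies to them. (For $L^3V$ in type $F_4$ this follows from $h\le5$, as $h$ takes the values $2,4,3,2$ on $\lambda_1,\dots,\lambda_4$.) In these types $V$ is not a composition factor of $\Lambda^2V$.

\subsection*{Type $F_4$}
We name modules by their dimensions. The Weyl modules of highest weights $\lambda_4$, $\lambda_1$, $\lambda_3$, $2\lambda_4$, $\lambda_1+\lambda_4$, $2\lambda_1$, $\lambda_2$ are $26$, $52=\g$, $273$, $324$, $1053$, $1053'$, $1274$. Their characters satisfy
\begin{gather*}
\Lambda^2(26)=52+273,\qquad S^2(26)=1+26+324,\qquad\Lambda^3(26)=273+1053+1274,\\
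52\otimes26=26+273+1053,\qquad52\otimes52=1+52+324+1053'+1274.
\end{gather*}
If $h\le6$ on the weights of a module $C$, then
\begin{equation}\label{eq:f4fixed}
C^{\hG}=C^G.
\end{equation}
Indeed, a weight $\nu$ as in Lemma~\ref{lem:fixed} would have $h(\nu)\le3$. It would then be restricted, and $h(\nu^*+p\nu)\ge8$. Every module $C(U,Q)$ in the next two proofs satisfies this bound.

\begin{prop}\label{prop:f4}
Let $p\ge5$, so that $\Lambda^2V=\g\oplus273$.
\begin{enumerate}
\item[(i)] The module $L^3V/[\g,V]$ has a quotient $Q\cong\g$ with $C(\g,Q)^G\ne0$.
\item[(ii)] If $U\in\{\g,273\}$ and $Q$ is a quotient of $L^3V/[U,V]$ with $\dim Q<\dim U$, then $C(U,Q)^{\hG}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The Weyl modules $26$, $52$, $273$, $1053$ and $1274$ are simple, so $\g\otimes V$ is semisimple.

(i) Both $\Lambda^2V$ and $\g\otimes V$ have a summand $273$, so there is a nonzero map $\Lambda^2V\otimes V\to\g$. It kills $\Lambda^3V$ and $\g\otimes V$, which have no composition factor $\g$. This gives $Q$. The submodule $B=B(\g,Q)$ of $\End(\g)$ is a quotient of $\Hom(V,273)$. So it has no trivial quotient, and it consists of maps of trace zero. If $p\ne13$, the identity is therefore not in $B$.

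If $p=13$, then $1053'$ is simple and $324=323+1$. Hence $\End(\g)$ has a summand $T$ with factors $1,1,323$, whose complement has none of these factors. If $323$ occurs in $B$, then $T/(B\cap T)$ is a nonzero trivial submodule of $C(\g,Q)$. Otherwise $B\cap T$ is a trivial summand of $B$, hence zero, and again the identity is not in $B$.

(ii) The composition factors of $Q$ are among $1$, $26$, $52$, and $52$ does not occur if $U=\g$. In that case $\Hom(U,Q)$ has no trivial factor. If $U=273$, then $\Hom_G(U,Q)=0$. Moreover $B(U,Q)$ is a quotient of $\Hom(V,\g)$, a sum of simple Weyl modules, so $H^1(G,B(U,Q))=0$. In both cases $C(U,Q)^G=0$, and \eqref{eq:f4fixed} applies.
\end{proof}

Now let $p=3$. The Weyl modules $52$, $324$, $1053$ are simple, while
\[
26=25+1,\qquad273=196+52+25,\qquad1274=1222+52.
\]
The module $\Lambda^2V\cong\mathfrak{so}(V)$ is uniserial with factors $52,196,52$. Its nonzero proper submodules are $\g<\g^\perp$, where $\perp$ refers to the invariant form. The character formulae show that $S^2V$ has factors $1,324$, and that $\Lambda^3V$ has factors $1222,1053,25$. Being self-dual, $\Lambda^3V$ is the direct sum of these. It also follows that
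\begin{equation}\label{eq:onedim}
\dim\Hom_G(Z,V\otimes V)=1\quad\text{for }Z=\g,\ \g^\perp,\ \Lambda^2V/\g.
\end{equation}
Put $\tilde V=\nabla(\lambda_4)=V+\langle t\rangle$. The sequence $0\to V\to\tilde V\to k\to0$ shows that $H^1(G,V)$ has dimension $1$ and that $H^2(G,V)=0$.

\begin{prop}\label{prop:f43}
Let $p=3$.
\begin{enumerate}
\item[(i)] The module $M_3/[\g,V]$ has a quotient $Q\cong V$ with $C(\g,Q)^G\ne0$.
\item[(ii)] If $Q$ is a quotient of $L^3V/[\g^\perp,V]$ with $\dim Q<221$, then $C(\g^\perp,Q)^{\hG}=0$.
\item[(iii)] If $U\le\Lambda^2V$ is a submodule and $Q$ is a quotient of $\Lambda^3V/(U\wedge V)$, then $C(U,Q)^{\hG}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The Lie algebra of the simply connected group of type $E_6$, modulo its centre, is a restricted Lie algebra. The graph automorphism splits it as $\g\oplus V$. This gives a map $\pi\colon\Lambda^2V\to\g$ with kernel $\g^\perp$, and a surjection $M_3\to V$ with $[x,y,z]\mapsto\pi(x\wedge y)z$. The last expression is not alternating, since $\pi(x\wedge y)x\ne0$ when $x$ and $y$ have opposite nonzero weights.

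We claim that
\begin{equation}\label{eq:wedge}
\g\wedge V=1053\oplus25.
\end{equation}
The left side is a quotient of $\g\otimes V$, so it has no factor $1222$. It contains a nonzero maximal vector of weight $\lambda_1+\lambda_4$, the product of the highest weight vectors. If it omitted $25$, there would be a nonzero alternating map $(x,y,z)\mapsto\Theta(x\wedge y)z$ with $\Theta\in\Hom_G(\Lambda^2V/\g,\End(V))$. By \eqref{eq:onedim}, $\Theta$ would be a multiple of $\pi$, a contradiction.

Next let $U\in\{\g,\g^\perp\}$, and let $Q=V$ be the quotient just constructed. Write $\iota_a$ for contraction with $a\in V$. For $\psi=\langle a,\cdot\rangle\Omega'$ and $D=\pi(\Omega')$, the map $\partial_\psi$ sends $\Omega\in U$ to $D\iota_a\Omega$. Since $\langle D,\Omega\rangle=0$, we have, up to a fixed sign,
\[
\langle D\iota_a\Omega,b\rangle=\langle a\wedge D,\Omega\wedge b\rangle\qquad(b\in V).
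\]
So $B(U,V)$ is the image of $\g\wedge V$ in $(U\otimes V)^*$. By \eqref{eq:wedge}, the subspace $\g\wedge V\le U\wedge V$ is nondegenerate. Hence $B(U,V)\cong1053\oplus25$. By \eqref{eq:onedim}, the summand $25$ consists of the maps $\Omega\mapsto\Omega b$ with $b\in V$.

(i) The maps $D\mapsto Db$ with $b\in\tilde V$ form a copy of $\tilde V$ in $\Hom(\g,V)$. It meets $B(\g,V)$ in $V$, so $D\mapsto Dt$ gives a nonzero fixed vector in $C(\g,V)$.

(ii) Here $Q$ is a quotient of $\g\otimes V$. The Weyl filtration of $\g\otimes\Delta(\lambda_4)$ shows that $\g\otimes V=1053\oplus Y$, where $Y$ has a submodule $Y_0=\Delta(\lambda_3)/\g$ with $Y/Y_0\cong\Delta(\lambda_4)$. The module $Y_0$ is a nonsplit extension of $196$ by $25$. Since $196$ occurs once in the self-dual module $Y$ and is not a summand, it is not a quotient. Nor is $k$ a quotient. If $Y_0$ had nonzero image in $Q$, then $Q$ would have both a factor $196$ and a quotient $25$, so $\dim Q\ge221$. Thus $Q$ is $0$, $V$ or $\Delta(\lambda_4)$. As $\Hom(\g^\perp,k)$ has no trivial factor, it suffices to treat $Q=V$, and by \eqref{eq:onedim} this is the quotient considered above.

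We have $\Hom_G(\g^\perp,V)=0$. So a nonzero fixed vector of $C(\g^\perp,V)$ would extend the summand $25$ of $B(\g^\perp,V)$ to a copy of $\tilde V$. Equivalently, the inclusion $\g^\perp\to V\otimes V$ would lift to $\Delta(\lambda_4)\otimes V$. The vector of weight $\lambda_3$ has a unique lift of that weight. This lift lies in the embedded copy of $\Lambda^2\Delta(\lambda_4)$, where it generates $\Delta(\lambda_3)$. Since $273>\dim\g^\perp=248$, this is impossible.

(iii) Assume that $U$ and $Q$ are nonzero. Define the \emph{level} of a weight to be its coefficient of $\alpha_2$. The top level $\Pi$ of $V$ has a basis $v_1,v_2,v_3$ of weights $\lambda_4$, $\lambda_3-\lambda_4$, $\lambda_2-\lambda_3$, each of level $2$. As $v_1\wedge v_2\in\g^\perp$ and $v_1\wedge v_2\wedge v_3$ has weight $\lambda_2$, equation \eqref{eq:wedge} forces $U=\g$ and $Q=1222$.

Put $\bar L=\Lambda^2V/\g$ and $M=\Hom(V,\bar L)\cong V\otimes\bar L$. Let $K$ be the kernel of $M\to B(\g,Q)$, which up to sign sends $a\otimes\Omega$ to the map $D\mapsto\Omega\wedge Da$. Since $\Hom_G(\g,Q)=0$, it suffices to show that $H^1(G,M/K)=0$. We show that $H^1(G,K)\to H^1(G,M)$ is surjective and that $H^2(G,K)=0$.

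The good filtration of $\Lambda^2\tilde V$ gives $\Lambda^2\tilde V/\g\cong\nabla(\lambda_3)$, which is an extension of $V$ by $\bar L$. Also $\Ext^1_G(V,\nabla(\lambda_3))=0$, because $\operatorname{rad}\Delta(\lambda_4)=k$. So this extension spans $H^1(G,M)$. Its cocycle sends $g$ to the map $x\mapsto(gt-t)\wedge x$. Such maps lie in $K$, because $\g\wedge V$ vanishes in $Q$. This proves surjectivity.

The top level of $M$ is $\Pi\otimes\Lambda^2\Pi$, of level $6$. The Cartan subalgebra and the root elements of level $0$ induce all of $\mathfrak{gl}(\Pi)$ on $\Pi$, and $\Lambda^3\Pi$ survives in $Q$. Hence $K$ has no weight of level $6$. Its composition factors are therefore among $1053,324,196,52,25,1$, and the first two split off.

If $196$ occurred, then $M$ would have a maximal vector $m\colon V\to\bar L$ of weight $\lambda_3$. The image of $m$ contains a maximal vector of $\bar L$, and the only one, up to scalars, is $v_1\wedge v_2$. So $m$ is nonzero on the zero weight space of $V$. That space is spanned by $e_{\alpha_4}v$, where $v$ has weight $-\alpha_4$. Thus $m(v)\ne0$, although $\lambda_3-\alpha_4$ is not a weight of $\bar L$. So $196$ does not occur. Each of the remaining factors has $H^2=0$, and therefore $H^2(G,K)=0$.
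\end{proof}

\subsection*{Type $E_6$}
Here $\Lambda^2V=L(\lambda_3)$ has dimension $351$. The composition factors of $L^3V$ have weights in the root lattice. Those of dimension less than $572$ are $L(\lambda_2)$, of dimension $78$ ($77$ if $p=3$), and two trivial factors if $p=3$. The restricted simple modules of dimension less than $755$ with weights congruent to $\lambda_1$ modulo the root lattice are $V$, $L(\lambda_5)=\Lambda^2V^*$ and $L(2\lambda_6)$. The last has dimension at least $324$.

The weights of $V$ have $|h|\le1$. Their coefficients of $\alpha_1$ are $\frac43$ (once), $\frac13$, $-\frac23$, and their coefficients of $\alpha_6$ are $\frac23$, $-\frac13$, $-\frac43$ (once). This gives the following upper bounds for the coefficients in the weights of four modules.
\begin{equation}\label{eq:coef}
\begin{array}{c|cccc}
 & L^4V & (L^3V)^* & V^*\otimes\Lambda^2V & V^*\otimes\Lambda^2V^*\\ \hline
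\alpha_1 & 13/3 & 2 & 7/3 & 2\\
\alpha_6 & 8/3 & 3 & 8/3 & 3
\end{array}
\end{equation}
A non-restricted dominant weight with $h\le4$ is $3\lambda_1$ or $3\lambda_6$ plus one of $0,\lambda_1,\lambda_6$. Each of these is excluded by \eqref{eq:coef}, so the four modules have restricted composition factors.

Let $f$ be the invariant symmetric trilinear form on $V$, the polarisation of the invariant cubic form. Compose $f$ with the natural map $L^4V\to V\otimes S^3V$ that sends $[x,y,z,w]$ to $y\otimes xzw-x\otimes yzw$. This gives
\[
\tau\colon L^4V\to V,\qquad[x,y,z,w]\mapsto f(x,z,w)y-f(y,z,w)x.
\]

\begin{prop}\label{prop:e6}\leavevmode
\begin{enumerate}
\item[(i)] The map $\tau$ spans $\Hom_G(L^4V,V)$. The map $M_3\to\End(V)$, $u\mapsto\tau[u,\cdot]$, and its restriction to $L^3V$ both have image $\mathfrak{sl}(V)$.
\item[(ii)] Let $U\le L^3V$ be a submodule and $Q$ a quotient of $L^4V/[U,V]$, with $Q\cong L(\lambda_5)$ if $p=3$. Then $C(U,Q)^{\hG}=0$.
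\end{enumerate}
\end{prop}

\begin{proof}
(i) As $p\nmid4$, the module $L^4V$ is a summand of $V^{\otimes4}$, and so it is tilting. Its character is that of $S^3V\otimes V-S^4V+\Lambda^3V\otimes V-\Lambda^4V$. In characteristic $0$ we have $V\otimes V^*=650+78+1$ and $S^3V=3003+650+1$, while $\Lambda^3V$ is simple and $S^4V$ contains $V$. So $V$ has multiplicity at most $1$.

All the maps $\tau[u,\cdot]$ have trace zero; for $u=x^{[3]}$ this uses $f(x,x,x)=0$ in characteristic $3$. The annihilator of the image of $L^3V$ under the trace form consists of the $A$ with $f(Ax,y,z)=f(x,Ay,z)$ for all $x,y,z$. Any two such maps commute, since $f(AA'x,y,z)=f(x,A'y,Az)=f(A'Ax,y,z)$. The connected group $G$ preserves each of their common eigenspaces, so they are scalars. Hence the image is $\mathfrak{sl}(V)$.

(ii) The weights of $C=C(U,Q)$ are congruent to $\lambda_1$, so $C^G=0$. Suppose that $C^{\hG}\ne0$, and take $\nu$ from Lemma~\ref{lem:fixed}. If $p\ge5$, then $(p-1)h(\nu)\le7$, so $\nu\in\{\lambda_1,\lambda_6\}$. The weight $\nu^*+p\nu$ then has coefficient at least $22/3$ at $\alpha_1$ or $\alpha_6$, contrary to \eqref{eq:coef}.

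If $p=3$, then $h\le5$ on $C$. So $h(\nu)\le2$, the weight $\nu$ is restricted, and $4h(\nu)\le5$. The congruence forces $\nu=\lambda_6$. Thus $C$ has a maximal vector of weight $\mu=\lambda_1+3\lambda_6$ that is killed by $e_{-\alpha_6}$. The coefficient of $\alpha_6$ in $\mu$ is $14/3$, while on $B(U,Q)$ it is at most $8/3$. So this vector lifts to a vector $m\in U^*\otimes Q$ with the same properties.

Let $w\in U^*$ be the value of $m$ on the lowest weight vector of $Q^*$. Then $w\ne0$ and $e_{-\alpha_6}w=0$. The weight $\mu-\lambda_5$ of $w$ has squared length $8$, as does the highest weight $\lambda_5+\lambda_6$ of $(L^3V)^*$, so the two are conjugate under the Weyl group. Conjugating, we obtain a maximal vector $w'$ of weight $\lambda_5+\lambda_6$ and a root $\beta$ with $\langle\lambda_5+\lambda_6,\beta^\vee\rangle=3$ and $e_{-\beta}w'=0$. Taking commutators with positive root elements gives $e_{-\alpha}w'=0$ for each simple root $\alpha$ in the support of $\beta$. This support contains $\alpha_5$ or $\alpha_6$, and for these roots $e_\alpha e_{-\alpha}w'=w'$. This is a contradiction.
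\end{proof}

\subsection*{Type $E_7$}
Let $\omega=\sum_{j=1}^{28}a_j\wedge b_j$ be the invariant bivector, where the $a_j,b_j$ form a symplectic basis. The nonzero proper submodules of $\Lambda^2V$ are $\langle\omega\rangle$ and the kernel $\omega^\perp$ of the symplectic form. Identify $(L^3V)^*$ with
\[
X=\ker(\Lambda^2V\otimes V\to\Lambda^3V).
\]
For $p=3$, the dual of the quotient $\Lambda^3V$ of $L^3V$ is a copy of $\Lambda^3V$ inside $X$. Define $\kappa\colon X\to V$ by $(x\wedge y)\otimes v\mapsto\langle x,y\rangle v$. A quotient $Q$ of $L^3V$ kills $[\omega,V]$ if and only if $\kappa(Q^*)=0$. Since $X\cap(\omega\otimes V)=0$, we have $[\omega^\perp,V]=L^3V$.

\begin{prop}\label{prop:e7}
The module $X$ has exactly three nonzero submodules of dimension at most $968$, namely $X_{56}\cong V$, $X_{912}\cong\Delta(\lambda_2)$, and a submodule $X_{968}>X_{912}$ with $X_{968}/X_{912}\cong V$. Only $X_{56}$ is $\Sp(V)$-invariant. We have $\kappa(X_{912})=0$, and $\kappa(X_{968})=0$ if and only if $p=19$. If $p=3$, then $X_{56}<X_{912}<\Lambda^3V$.
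\end{prop}

\begin{proof}
The composition factors of $X$ of dimension at most $968$ are $V$ and $L(\lambda_2)$. In characteristic $0$, the module $\Lambda^2V\otimes V$ contains $V$ twice and $L(\lambda_2)$ once, the latter inside $X$. Since $\Lambda^2V\otimes V$ is tilting, $X$ has a maximal vector $m$ of weight $\lambda_2$, unique up to scalars. Since $\omega\otimes V\not\le X$, the space $\Hom_G(V,X)$ is spanned by the $\Sp(V)$-map
\[
\sigma(v)=2\,\omega\otimes v-\sum_j\bigl((v\wedge a_j)\otimes b_j-(v\wedge b_j)\otimes a_j\bigr),
\qquad\text{and}\qquad\kappa\sigma(v)=57v.
\]
Let $X_{56}=\sigma(V)$, and let $X_{912}$ be generated by $m$. Then $\kappa(X_{912})=0$. The $\Sp(V)$-composition factors of $X$ other than $V$ have at least $56\cdot54$ weights, which gives the claim about $\Sp(V)$. If $p\ge5$, then $\Delta(\lambda_2)$ is simple, and the remaining claims follow with $X_{968}=X_{56}\oplus X_{912}$.

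Let $p=3$, so that $\Delta(\lambda_2)$ has factors $856$ and $56$. These occur twice and three times in $X$. The module $\Lambda^3V$ has dimension $27720$ and a factor $L(\lambda_5)$ of dimension $25896$. Its other factors must therefore be $856,856,56,56$, and so $m\in\Lambda^3V$.

Under the Levi subgroup $E_6$, write $V=V_3\oplus V_1\oplus V_{-1}\oplus V_{-3}$, with dimensions $1,27,27,1$. The vector $m$ has degree $3$ and involves the highest weight vector of $V$. So it has a nonzero component in $V_3\wedge V_1\wedge V_{-1}\cong\End(V_1)$. This component is maximal for $E_6$, and its weight is the highest root. It is therefore a root element, and it generates the $78$-dimensional Lie algebra of $E_6$. But the degree $3$ part of $L(\lambda_2)$ is a simple $E_6$-module, of dimension $77$ \cite[II.2.11]{Jan}. Hence $X_{912}\cong\Delta(\lambda_2)$, with socle $X_{56}$.

Any other nonzero submodule of dimension at most $968$ contains $m$, and so extends $X_{912}$ by $V$. There is at most one such submodule, because
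\[
\Hom_G(V,X/X_{912})\hookrightarrow\Ext_G^1(V,\Delta(\lambda_2))\hookrightarrow\Ext_G^1(V,L(\lambda_2))\cong k.
\]
To construct it, define $X_\Z$ using the minuscule lattice $V_\Z$. Let $Y_{912}<Y_{968}$ be its intersections with the rational submodules of these dimensions. They reduce modulo $3$ to $X_{912}$ and to the required $X_{968}$. Since $X_{56}<X_{912}$, for each $v\in V_\Z$ there is $y\in Y_{912}$ with $(\sigma(v)-y)/3\in Y_{968}$. The value of $\kappa$ on this vector is $19v$. Thus $\kappa(X_{968})\ne0$.
\end{proof}

\section{Overgroups and stabilisers of submodules}\label{sec:over}

Here $p$ is arbitrary. An automorphism of $\hG$ that preserves the isomorphism class of $V$ is inner-diagonal, so $N=k^\times G\cap\GL(d,p)$; for odd $p$ see \cite[Lemma 5.12]{Fr}. For $g=\lambda g_0\in N$, with $\lambda\in k^\times$ and $g_0\in G$, put $\chi(g)=\lambda^3$ in type $E_6$, $\chi(g)=\lambda^2$ in type $E_7$, and $\chi(g)=\lambda$ otherwise. Then $\chi\colon N\to\F_p^\times$ is a surjective homomorphism with kernel $\hG$. For odd $p$, we have $-1\in\hG$ only in type $E_7$.

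Let $G^+$ be the algebraic group $\SL(V)$ in type $E_6$, $\Sp(V)$ in type $E_7$ with $p$ odd, and $\SO(V)$ otherwise. It contains $G$. For odd $p$, the next lemma is close to the results of \cite[\S\S5--6]{Fr}. Our proof, which includes $p=2$, follows the argument of Garibaldi and Guralnick for $E_8$ \cite[\S5]{GG}.

\begin{lem}\label{lem:stab}
Let $W$ be a $G$-submodule, defined over $\F_p$, of a homogeneous polynomial $\GL(V)$-module or its dual. If $W$ is not $G^+$-invariant, then its stabiliser in $\GL(d,p)$ is $N$.
\end{lem}

\begin{proof}
Let $S\ge k^\times G$ be the stabiliser of $W$ in $\GL(d,k)$. Its identity component is irreducible on $V$, hence reductive, and its derived group $Y$ contains $G$. As $d$ is the least dimension of a nontrivial $G$-module, $V$ is not a proper tensor product for $Y$. So $Y$ is simple.

If $Y$ is classical, its natural module has dimension at least $d$. Then $V$ is, up to a twist, that module, its dual, or (in type $B_n$ with $p=2$) its nontrivial factor. So $Y$ is $\SL(V)$, $\Sp(V)$ or $\SO(V)$, and it contains $G^+$, a contradiction. An exceptional group properly containing $G$ has no nontrivial module of dimension $d$. Hence $Y=G$, and $S=N_{\GL(d,k)}(G)=k^\times G$.
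\end{proof}

For odd $p$, the group $\SO(V)$ is irreducible on $\Lambda^2V$. For $p=2$, its nontrivial composition factor on $\Lambda^2V$ has dimension at least $\binom d2-2$ \cite[\S1]{Lie}. The $\SL(V)$-composition factors of $L^3V$ have dimension at least $\binom d3$ in type $E_6$. These facts and Proposition~\ref{prop:e7} verify the hypothesis of Lemma~\ref{lem:stab} wherever we use it.

\section{Inducing $\hG$ and $N$ on the Frattini quotient}\label{sec:main}

We now treat the rows of Table~\ref{tab} not marked $\dagger$. If $P$ is abelian and $A(P)$ is irreducible, then $P$ is homocyclic and $A(P)=\GL(V)$. So every group with $A(P)\in\{\hG,N\}$ is non-abelian.

\begin{prop}\label{prop:p2}
Theorem~\ref{thm:main} holds for $p=2$.
\end{prop}

\begin{proof}
A non-abelian $2$-group has class at least $2$ and exponent at least $4$. By Lemma~\ref{lem:class2}, we need the least dimension of a space $X$ of quadratic forms with stabiliser $\hG$. Let $X'\le\Lambda^2V^*$ be the space of polarisations of the forms in $X$. We claim that the least dimension is $133$ in type $E_7$ and $d$ otherwise.

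In types $F_4$, $E_6$ and $E_8$ there is a $G$-equivariant quadratic map from $V$ to $V$ or $V^*$ with nonzero polarisation. For $E_8$ it is $x\mapsto x^{[2]}$. For $E_6$ it is the adjoint map $x\mapsto x^\#$ of the Albert algebra. For $F_4$ it is the adjoint map followed by projection to the trace zero subspace. Its coordinates span a $G$-module $X$ with $\dim X=\dim X'=d$.

In type $E_7$, the integral quadratic forms $v\mapsto\frac12\langle Dv,v\rangle$, for $D\in\g_\Z$, reduce to a $G$-module $X$. As $\g$ acts faithfully on $V$, we have $\dim X=\dim X'=133$. In all four types, Lemma~\ref{lem:stab} shows that $X$ has stabiliser $N=\hG$.

Now let $X$ be a smaller $\hG$-invariant space. Then $X'$ has only trivial composition factors. This is immediate except in type $E_7$, where the factors of $\Lambda^2V$ are restricted and have dimensions $1274$, $132$ and $1$ \cite[Appendix A]{Fr}. There, by Lemma~\ref{lem:restr}, the only alternative is a $G$-submodule $X'\cong L(\lambda_1)$ of dimension $132$. But the tilting module $V^*\otimes V^*\cong\End(V)$ has just one maximal vector of weight $\lambda_1$ up to scalars. It is a root element, and it generates $\g$, of dimension $133$.

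Since $\hG$ is perfect, $X'$ is zero or is spanned by an invariant alternating form. The kernel of $X\to X'$ is zero or consists of all squares of linear forms. So the stabiliser of $X$ is $\GL(V)$, a symplectic group or an orthogonal group, and is not $\hG$.
\end{proof}

From now on $p$ is odd. In types $E_6$ and $E_7$, every $\hG$-submodule of $V\oplus\Lambda^2V$ is the sum of its intersections with the two summands, and so it is $G^+$-invariant. Thus in these types, as observed for $p>3$ in \cite[Theorem 7.1]{Fr},
\begin{equation}\label{eq:no2}
\text{no group of exponent-$p$ class $2$ has $A(P)\in\{\hG,N\}$.}
\end{equation}

\begin{prop}\label{prop:N}
Theorem~\ref{thm:main} holds for $H=N$ in types $E_6$ and $E_7$.
\end{prop}

\begin{proof}
By \eqref{eq:no2}, it suffices to find the least order of a group $P$ of class $3$ and exponent $p$ with $A(P)=N$. Such a group has a triple with $s=2$. Here $Q$ is a nonzero quotient of $L^3V$, or of $\Lambda^3V$ if $p=3$. As $-1\in N$, we may take $\phi=0$. Then $A(P)$ is the stabiliser of $U$ and $W$, and $\log_p|P|=d+\dim(\Lambda^2V/U)+\dim Q$.

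In type $E_6$ we must have $U=0$. If $p\ge5$, then $\dim Q\ge78$, and the tilting module $L^3V$ has the quotient $L(\lambda_2)$. If $p=3$, then $\Lambda^3V$ has dimension $2925$ and a factor $L(\lambda_4)$ of dimension $2771$. Its other factors are therefore two copies of $L(\lambda_2)$, of dimension $77$. Being contravariantly self-dual and not simple, it has $L(\lambda_2)$ as a quotient. In both cases $Q=L(\lambda_2)$ gives $A(P)=N$, by Lemma~\ref{lem:stab}. So $\log_p|P|=27+351+\dim L(\lambda_2)$.

In type $E_7$ we have $U\le\langle\omega\rangle$, since $[\omega^\perp,V]=L^3V$. As $U$ is $\Sp(V)$-invariant, $Q^*$ cannot be, so $\dim Q\ge912$. By Proposition~\ref{prop:e7} and Lemma~\ref{lem:stab}, the choice $U=\langle\omega\rangle$, $Q^*=X_{912}$ is allowed and gives $A(P)=N$. So $\log_p|P|=56+1539+912=2507$.
\end{proof}

\begin{prop}\label{prop:F4main}
Theorem~\ref{thm:main} holds for $H=\hG$ in type $F_4$.
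\end{prop}

\begin{proof}
By Lemma~\ref{lem:minus}(i), a group with $A(P)=\hG$ has nilpotency class at least $3$.

Take $s=2$ and $U=\g$, with $Q$ and a nonzero fixed class $[\phi]$ from part (i) of Proposition~\ref{prop:f4} or \ref{prop:f43}. For $p\ge5$, let $W$ contain the $p$-th powers. The stabiliser of $U$ is $N=\F_p^\times\times\hG$, and no nontrivial scalar fixes $[\phi]$. So $A(P)=\hG$. For $p\ge5$ this group has exponent $p$ and $\log_p|P|=26+273+52=351$. For $p=3$ it has exponent at most $9$ and $\log_3|P|=25+248+25=298$.

Conversely, let $P$ have class $3$ and exponent $p$, with $A(P)=\hG$. Its triple has a nonzero $\hG$-fixed class $[\phi]$. If $p\ge5$, then Proposition~\ref{prop:f4}(ii) gives $\dim Q\ge\dim U$, so $\log_p|P|\ge26+325=351$. If $p=3$, then Proposition~\ref{prop:f43}(iii) shows that there is no such group.

It remains to prove that $-1\in A(P)$ whenever $P$ is a quotient of $E_0$ with $p=3$, $\hG\le A(P)$ and $|P|<3^{298}$. First suppose that $(P')^3=1$, so that $P$ has a triple with $s=2$. Let $Q_3$ be the image of $L^3V$ in $Q$. Since $Q/Q_3$ is $0$ or $V$, and $\Hom_{\hG}(U,V)=0$, the class $[\phi]$ lies in $C(U,Q_3)$. The order bound excludes $U=0$. If $U=\Lambda^2V$, then $Q_3=0$. If $U=\g$, then $\dim Q_3<25$, so $\Hom(U,Q_3)$ has no trivial factor. If $U=\g^\perp$, then $\dim Q_3<221$ and Proposition~\ref{prop:f43}(ii) applies. In each case $[\phi]=0$.

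Now suppose that $(P')^3\ne1$, and write $P=E_0/R$ with $R\le E_0'$, by Lemma~\ref{lem:minus}(iii). The order bound gives $L_2(P)\cong\g$, and hence $(P')^3\cong\g$. As $\gamma_3(P)$ is a quotient of $\g\otimes V$, it has no factor $\g$. So $(P')^3\cap\gamma_3(P)=1$, that is,
\[
R=R(E_0')^3\cap R\gamma_3(E_0).
\]
By the previous case, applied to $P/(P')^3$, we may assume that $R(E_0')^3$ is $\zeta$-invariant. The subgroup $R\gamma_3(E_0)$ is $\zeta$-invariant because $\zeta$ is trivial on $E_0'/\gamma_3(E_0)$. Hence $R$ is $\zeta$-invariant.
\end{proof}

\begin{prop}\label{prop:E6main}
Theorem~\ref{thm:main} holds for $H=\hG$ in type $E_6$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:minus}(ii), a group with $A(P)=\hG$ has nilpotency class at least $4$.

\emph{Construction.} Take $s=3$ and $W=\ker\tau$, so that $Q\cong V$. Let $U$ be the kernel of the map $M_3\to\End(V)$ in Proposition~\ref{prop:e6}(i). Then $U$ has codimension $728$ and maps onto $M_3/L^3V\cong V$. Let $\phi\colon U\to Q$ be this surjection.

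If $v$ is a highest weight vector of $V$, then $f(v,v,\cdot)=0$. So $v^{[p]}\in U$, and $\tau\partial_\psi(v^{[p]})=0$ for all $\psi$, whereas $\phi(v^{[p]})=v$. Thus $[\phi]\ne0$. By Lemma~\ref{lem:stab}, $U\cap L^3V$ has stabiliser $N$. An element $g\in N$ acts on $Q$ as $\chi(g)g$, so it multiplies $\phi$ by $\chi(g)^{\pm1}$. Hence $A(P)=\hG$, and $\log_p|P|=27+351+728+27=1133$.

\emph{The exponent.} Let $P$ have exponent-$p$ class $4$ and exponent at most $p^2$, with $A(P)=\hG$. Write $L_i=L_i(P)$; then $L_2=\Lambda^2V$. If $(P')^p=1$, then $P=\Gamma/R$. The image of $R$ in the simple module $M_2$ is zero, since otherwise $\gamma_3(P)=1$. So in this case $P$ has a triple with $s=3$ and $[\phi]\ne0$.

Groups of exponent $3$ have nilpotency class at most $3$. If $p\ge5$ and $P$ has exponent $p$, then $U$ is the sum of $U\cap L^3V$ and the $p$-th powers, and both $\phi$ and the $\partial_\psi$ vanish on the latter. Proposition~\ref{prop:e6}(ii) then gives $[\phi]=0$. Hence the exponent is $p^2$.

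\emph{The order.} Suppose that $|P|<p^{1133}$, so that $\dim L_3+\dim L_4<755$. If $L_4$ had a quotient $V$, then Proposition~\ref{prop:e6}(i) would give $\dim L_3\ge728$, which is too large. So $\dim L_4\ge324$, and $L_3$ has only the factors $L(\lambda_2)$ and $k$. As $L_4$ is a quotient of $L_3\otimes V$ and $2\lambda_6\not\le\lambda_1+\lambda_2$, its factors are among $V$ and $L(\lambda_5)$. Both are Weyl modules, so $L_4$ is a sum of copies of $L(\lambda_5)$. It follows that $L(\lambda_2)$ occurs in $L_3$, and then that $L_4\cong L(\lambda_5)$.

Since $27+2\cdot351+77+351>1133$, the group $P'/\gamma_3(P)$ has exponent $p$. Hence so do the later lower central factors. The map $u\mapsto u^p$ is a homomorphism on $P'$. It induces an equivariant map $L_2\to L_3$, which must be zero, so $(P')^p\le\gamma_4(P)$. Then $[u,x]^p=[u^p,x]=1$ for $u\in P'$ and $x\in P$, so $\gamma_3(P)^p=1$. The power map now induces a map $L_2\to L_4$, which is also zero. Thus $(P')^p=1$, and $P$ has a triple with $s=3$ and $Q\cong L(\lambda_5)=\Lambda^2V^*$.

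Put $U_3=U\cap L^3V$. By Proposition~\ref{prop:e6}(ii), we may choose $\phi$ to vanish on $U_3$. Then $\phi\in\Hom(U/U_3,Q)$, where $U/U_3$ is $0$ or $V$. The maps $\psi$ for which $\partial_\psi$ induces zero on $U_3$ form a submodule of $V^*\otimes\Lambda^2V$. This submodule has no $\hG$-composition factor in common with $V^*\otimes\Lambda^2V^*$, because both have restricted factors and their weights lie in different cosets of the root lattice. So these $\partial_\psi$ induce zero on all of $U$. Since $[\phi]$ is fixed, it follows that $\phi$ itself is $\hG$-equivariant. But $\Hom_{\hG}(V,Q)=0$, so $\phi=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:E7main}
Theorem~\ref{thm:main} holds for $H=\hG$ in type $E_7$.
\end{prop}

\begin{proof}
In view of \eqref{eq:no2}, we consider quotients $P$ of $E_0$ with $A(P)=\hG$. Recall that $-1\in\hG$.

\emph{Reduction to triples.} Suppose that $(P')^p\ne1$. By Lemma~\ref{lem:minus}(iii), we may write $P=E_0/R$, where $R\le E_0'$ is $\zeta$-invariant. So $R=R_2\oplus R_3$, with $R_2\le\Lambda=\Lambda^2(\Z/p^2)^d$ and $R_3\le L^3V$. By Lemma~\ref{lem:restr}, $R_3$ is $N$-invariant. Let $U$ be the image of $R_2$ in $\Lambda^2V$, and write $R_2\cap p\Lambda=pU'$. Then $U\le U'$ are proper $\hG$-submodules of $\Lambda^2V$.

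There are three cases. If $U=0$, then $R_2=pU'$. If $U=\langle\omega\rangle$, then $R_2=\langle\tilde\omega\rangle+pU'$ for a lift $\tilde\omega$ of $\omega$. If $U=\omega^\perp$, then $R_2$ is the kernel of a lift of the symplectic form. In each case $R_2$ is invariant under a group of symplectic similarities over $\Z/p^2$, and the image of that group in $\GL(V)$ contains $N$. The centraliser of $\zeta$ maps onto $\GL(d,\Z/p^2)$, by \eqref{eq:frattini}. So $N\le A(P)$, a contradiction.

Hence $(P')^p=1$, and $P$ has a triple with $s=2$ and $\phi=0$. So $A(P)$ is the stabiliser of $U$ and $W$. Put $W_0=W\cap L^3V$ and $Q_3=L^3V/W_0$. Both $U$ and $W_0$ are $N$-invariant, so $W$ is not.

\emph{Lower bounds.} If $P$ had exponent $p$, then $W$ would be the sum of $W_0$ and the span of the $p$-th powers, and would be $N$-invariant. So $P$ has exponent $p^2$. As $W\ne W_0$, the module $W/W_0\cong V$ is a $\hG$-complement to $Q_3$ in $M_3/W_0$. It is not the only one, since it is not $N$-invariant. Thus $V$ embeds in $Q_3$. In particular $P$ has nilpotency class $3$, and $U\le\langle\omega\rangle$.

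If $Q_3^*=X_{56}$, then the $p$-th powers span a complement to $Q_3$. So $M_3/W_0\cong V\oplus V$ as a module for $\Sp(56,p)$, and this group stabilises $U$ and $W$, which is false. Also $Q_3^*\ne X_{912}$, because $X_{912}$ has no quotient $V$. By Proposition~\ref{prop:e7}, either $\dim Q_3>968$ or $Q_3^*=X_{968}$, and in the latter case $U=0$ unless $p=19$. Therefore
\[
\log_p|P|=56+(1540-\dim U)+\dim Q_3\ge
\begin{cases}2564&\text{if }p\ne19,\\2563&\text{if }p=19.\end{cases}
\]

\emph{Construction.} Define $W_0$ by $Q_3^*=X_{968}$. Let $U=\langle\omega\rangle$ if $p=19$, and $U=0$ otherwise. We claim that $Q_3$ has an $N$-invariant complement $V_1$ in $M_3/W_0$. For $p\ge5$ the $p$-th powers provide one.

For $p=3$, the quotient $M_3/L^3V$ is the $G$-module $V^{(1)}$, which is killed by $\g$. Let $v$ be a highest weight vector of $V$. For each root $\alpha$, the image of $e_\alpha v^{[3]}$ lies in $Q_3$. Its weight has squared length at least $19/2$, while the weights of $Q_3$ have squared length at most $7/2$. So $\g$ kills the image of $v^{[3]}$. As $\g$ kills no nonzero vector of $Q_3$, the vectors killed by $\g$ form the required complement.

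Let $V_2=(X_{968}/X_{912})^*\le Q_3$. An element $g\in N$ acts on $V_1\cong V$ as $g$, and on $V_2\cong V$ as $\chi(g)g$. Let $W/W_0$ be the graph of a $\hG$-isomorphism $V_1\to V_2$. The stabiliser of $W$ preserves $W_0$, so it lies in $N$ by Lemma~\ref{lem:stab}. It is therefore $\ker\chi=\hG$. The triple $(U,W,0)$ attains the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rows marked $\dagger$ are \cite[Theorem 7.2]{Fr}. The remaining rows are given by Propositions~\ref{prop:p2}--\ref{prop:E7main}.
\end{proof}

\end{document}
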